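\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}[theorem]

\begin{document}
\title{Stability of density maximizers\\ of complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $F$ is a complete multipartite graph, then the induced density of $F$ among graphs of a given order is maximized by a complete multipartite graph. Liu, Pikhurko, Sharifzadeh and Staden [J. London Math. Soc. 108 (2023), 1121--1162] conjectured that this problem is always perfectly stable: a large graph that misses the maximum density by $\varepsilon$ can be made complete multipartite by changing an $O(\varepsilon)$ fraction of its pairs.

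We disprove the conjecture by constructing infinitely many $F$ for which an $\Omega(\sqrt{\varepsilon})$ fraction may be needed. We also prove that an $O(\sqrt{\varepsilon})$ fraction suffices for every $F$, so all large extremal graphs are complete multipartite, and that the conjecture is true whenever $F$ has no part of size two or at most one part of size one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns graphs with almost the largest possible number of induced copies of a given graph. For a graph $F$ of order $k\ge2$, let $I(F,G)$ be the number of $k$-sets of vertices that induce $F$ in a graph $G$, and let $I(F,n)$ be the maximum of $I(F,G)$ over graphs $G$ of order $n$. The \emph{density} of $F$ in such a graph $G$ is $I(F,G)/\binom nk$. The \emph{inducibility} $\ind(F)$, introduced by Pippenger and Golumbic~\cite{PipG75}, is the limit of $I(F,n)/\binom nk$.

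A graph is \emph{complete multipartite} if its vertices can be split into \emph{parts} so that two vertices are adjacent exactly when they lie in different parts. Parts of size one are called \emph{singletons}. A triple of vertices is \emph{bad} if it spans exactly one edge, and $T(G)$ denotes the number of bad triples of $G$. Thus $G$ is complete multipartite if and only if $T(G)=0$. Brown and Sidorenko~\cite{BroS94} proved by symmetrization that, if $F$ is complete multipartite, then $I(F,n)$ is attained by some complete multipartite graph; see also~\cite{BolEHJ95,SchT98}. This reduces the computation of $\ind(F)$ to an optimization of part sizes, which has been solved only for special $F$.

The reduction does not describe the other extremal graphs or the almost extremal ones. Let $\ed(G)$ be the least number of pairs whose adjacency must be changed to make $G$ complete multipartite. Following Liu, Pikhurko, Sharifzadeh and Staden~\cite{LiuPSS23}, who adapted a notion of Pikhurko, Slia\v can and Tyros~\cite{PikST19}, we call the inducibility problem for $F$ \emph{perfectly stable} if there is $C$ such that
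\[\frac{\ed(G)}{n^2}\le C\cdot\frac{I(F,n)-I(F,G)}{n^k}\]
for every graph $G$ of order $n\ge C$. (The normalization in~\cite{LiuPSS23} differs only by bounded factors.)

\begin{conjecture}[Liu et al.~\cite{LiuPSS23}]
\label{conj}
The inducibility problem is perfectly stable for every complete multipartite graph $F$.
\end{conjecture}

Liu et al.\ gave a sufficient condition for perfect stability: the limit problem should have finitely many maximizers, and each of them should be strict in a certain sense. They verified it for complete bipartite graphs, for graphs with $r$ equal parts of size greater than $1+\log r$, and for $K_{2,1,1,1}$ and $K_{3,1,1}$. Recently, X.~Liu, Ma and Zhu~\cite{LiuMZ26} proved perfect stability for almost balanced complete multipartite graphs, a class that includes the Tur\'an graphs. Various small graphs have been treated using flag algebras~\cite{BodGLLPS26,PikST19}. In all these cases, the proof goes through determining the maximizers.

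We show that Conjecture~\ref{conj} is false.

\begin{theorem}
\label{thm:main}
There are infinitely many complete multipartite graphs $F$ whose inducibility problem is not perfectly stable. For each of them there is $C$ such that, for every sufficiently small $\delta>0$ and all sufficiently large $n$, some graph $G$ of order $n$ satisfies
\[\ed(G)\ge\delta n^2\qquad\text{and}\qquad I(F,n)-I(F,G)\le C\delta^2n^k,\]
where $k$ is the order of $F$.
\end{theorem}

The next theorem shows that no complete multipartite graph behaves worse than this. It gives the correct general form of the conjecture.

\begin{theorem}
\label{thm:quadratic}
For every complete multipartite graph $F$ of order $k\ge2$, there is $c>0$ such that every graph $G$ of sufficiently large order $n$ satisfies
\[\frac{I(F,n)-I(F,G)}{n^k}\ge c\cdot\frac{T(G)}{n^3}\ge\frac c{12}\left(\frac{\ed(G)}{n^2}\right)^2.\]
In particular, every sufficiently large graph $G$ with $I(F,G)=I(F,n)$ is complete multipartite.
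\end{theorem}

Our counterexamples have both singletons and parts of size two, and this cannot be avoided.

\begin{theorem}
\label{thm:explicit}
Let $F$ be a complete multipartite graph of order at least two. If $F$ has no part of size two, or has at most one singleton, then the inducibility problem for $F$ is perfectly stable.
\end{theorem}

All three theorems come from isolating a single obstruction. A maximizer $x$ of the limit problem consists of independent classes and a clique class of measure $x_0\ge0$. Informally, $x$ is \emph{critical} if a new vertex adjacent to everything lies in as many copies of $F$ as the old vertices do, and an edge between two such new vertices creates as many copies as it destroys. The formal definitions are in Section~\ref{sec:limits}. We call a complete multipartite graph \emph{non-trivial} if it is neither complete nor edgeless.

\begin{theorem}
\label{thm:criterion}
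Let $F$ be a non-trivial complete multipartite graph.
\begin{enumerate}[(a)]
\item If no maximizer is critical, then the inducibility problem for $F$ is perfectly stable.
\item If some critical maximizer has $x_0>0$, then it is not perfectly stable.
\end{enumerate}
\end{theorem}

Our approach is adapted from the work of Kabela, Kr\'al', Noel and Pierron~\cite{KabKNP22} on layered permutations, which are an ordered analogue of complete multipartite graphs. They disproved a conjecture on packing densities using patterns that combine a singleton layer with a very long one. Their key idea is to constrain an unknown limit maximizer by comparing it with a few modifications, in which layers are resized, merged or replaced with a finely divided structure; the long layer makes these comparisons decisive. We do the same with parts in place of layers. The additional ingredient in Theorem~\ref{thm:main} is a choice of part sizes that produces an exact tie. For the positive results, similar comparisons yield strictness conditions of the kind introduced in~\cite{LiuPSS23} without determining the maximizers. We do not know whether there are finitely many maximizers, so we cannot apply the criterion from~\cite{LiuPSS23}. We use a penalization argument instead, in the spirit of the selection principle of Cicalese and Leonardi~\cite{CicL12}.

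\section{Limits of complete multipartite graphs}
\label{sec:limits}

We recall symmetrization and the limit space used in~\cite{BroS94,LiuPSS23}, and then derive two properties of maximizers. Throughout the section, $F$ is a non-trivial complete multipartite graph of order $k$.

Two vertices are \emph{twins} if they have the same neighborhood. For non-adjacent vertices $u$ and $v$ of $G$, let $G^u$ be obtained by replacing $v$ with a twin of $u$, and define $G^v$ symmetrically. For any graph $K$, the sets that do not contain both $u$ and $v$ contribute zero in total to $I(K,G^u)+I(K,G^v)-2I(K,G)$. If a set containing $u$ and $v$ induces $F$ in $G$, then $u$ and $v$ have the same neighbors in it, so it induces $F$ in $G^u$ and $G^v$ too. Hence
\begin{equation}
I(F,G^u)+I(F,G^v)-2I(F,G)\ge\nu(u,v)\ge0,\label{eq:sym}
\end{equation}
where $\nu(u,v)$ counts the sets containing $u$ and $v$ that induce $F$ in $G^u$ or $G^v$ but not in $G$. The following consequence is standard.

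\begin{lemma}
\label{lm:sym}
Every graph can be made complete multipartite by a sequence of steps, each of which changes only pairs at a single vertex and does not decrease the number of induced copies of $F$.
\end{lemma}

\begin{proof}
If $G$ is not complete multipartite, it has non-adjacent vertices $u$ and $v$ that are not twins. If $G^u$ or $G^v$ has more copies of $F$ than $G$, pass to it. Otherwise both have as many copies as $G$ by~\eqref{eq:sym}. Assuming that $u$ has at least as many twins as $v$, pass to $G^u$, which has more pairs of twins than $G$. This process terminates.
\end{proof}

A \emph{profile} is a sequence $x=(x_0,x_1,\ldots)$ of non-negative reals with sum one and $x_1\ge x_2\ge\cdots$. We represent it by disjoint intervals $\Omega_0,\Omega_1,\ldots$ of lengths $x_0,x_1,\ldots$, called \emph{classes}, with union $\Omega$. Two distinct points of $\Omega$ are adjacent unless they lie in the same $\Omega_i$ with $i\ge1$. We call $\Omega_0$ the \emph{clique class}, and the other classes of positive length \emph{independent}. For a graph $K$ of order $\ell$, let $d(K,x)$ be the probability that $\ell$ independent uniform points of $\Omega$ induce $K$.

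Any sequence of complete multipartite graphs with orders $n\to\infty$ has a subsequence along which the relative size of the $i$-th largest part converges for each $i\ge1$, say to $x_i$. Put $x_0=1-\sum_{i\ge1}x_i$. At most $n^2/j$ non-edges lie outside the $j$ largest parts, so the density of each graph $K$ converges to $d(K,x)$. Every profile arises in this way. By Lemma~\ref{lm:sym}, the maximum of $d(F,x)$ therefore exists and equals $\ind(F)>0$. A profile attaining it is a \emph{maximizer}.

Let $F^{(1)}$, $F^{(1,1)}$ and $F^{(2)}$ be obtained from $F$ by deleting one singleton, two singletons, and one part of size two, respectively. If $F$ lacks the required parts, the corresponding density is defined to be zero. A maximizer $x$ is \emph{critical} if
\begin{equation}
d(F^{(1)},x)=\ind(F)\qquad\text{and}\qquad d(F^{(1,1)},x)=d(F^{(2)},x).\label{eq:critical}
\end{equation}

To modify one class at a time, it is convenient to sample a Poisson number of points. Write $p(\mu,b)=e^{-\mu}\mu^b/b!$. For a non-negative sequence $x$ with finite sum $|x|>0$, let $X_0,X_1,\ldots$ be independent Poisson variables with means $x_0,x_1,\ldots$. Form the complete multipartite graph with $X_0$ singletons and further parts of sizes $X_1,X_2,\ldots$, ignoring zeros. Let $\Phi_K(x)$ be the probability that this graph is isomorphic to $K$, and put $\Phi=\Phi_F$. If $K$ has order $\ell$, then
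\begin{equation}
\Phi_K(x)=p(|x|,\ell)\,d(K,x/|x|).\label{eq:poisson}
\end{equation}
So, up to the order of the independent classes, $x$ maximizes $\Phi$ if and only if $|x|=k$ and $x/k$ is a maximizer. The symbols $\PP^*$, $\EE^*$ and $\Var^*$ refer to the distribution conditioned on the random graph being $F$.

\begin{lemma}
\label{lm:resize}
If $x$ maximizes $\Phi$, then the following holds for all $i\ge0$ and all integers $b\ge0$, where $(x_i/0)^0=1$:
\[\EE^*X_i=x_i,\qquad \Var^*X_i\le x_i,\qquad \PP^*(X_i=b)\le e^{b-x_i}(x_i/b)^b.\]
\end{lemma}

\begin{proof}
We may assume that $x_i>0$. Changing $x_i$ to $y\ge0$ multiplies $\Phi$ by $e^{x_i-y}\,\EE^*(y/x_i)^{X_i}$, so this factor is at most one. The choice $y=b$ gives the last bound. The choice $y=e^\theta x_i$ gives $\log\EE^*e^{\theta X_i}\le x_i(e^\theta-1)$ for all real $\theta$, with equality at $\theta=0$. Comparing the first two derivatives at zero gives the other two statements.
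\end{proof}

\begin{lemma}
\label{lm:finite}
Every maximizer has finitely many independent classes.
\end{lemma}

\begin{proof}
Let $x$ maximize $\Phi$. We work with formal power series in $z_1,\ldots,z_k$. Let $z^F$ be the monomial in which the exponent of $z_b$ is the number of parts of $F$ of size $b$, and put
\[E(y)=1+\sum_{b=1}^k\frac{z_by^b}{b!},\qquad \Gamma=e^{x_0z_1}\prod_{i\ge1}E(x_i).\]
Then $\Phi(x)=e^{-|x|}[z^F]\Gamma$. If $i\ge1$ and $x_i>0$, the derivative of $\Phi$ with respect to $x_i$ vanishes. This says that $Q'(x_i)=[z^F]\Gamma$, where $Q(y)=[z^F]\bigl(\Gamma\log E(y)\bigr)$ and $\Gamma$ is regarded as fixed.

The coefficient of a non-constant monomial $\prod_bz_b^{n_b}$ in $\log E(y)$ is a non-zero multiple of $y^{\sum_bbn_b}$, and the constant term of $\Gamma$ is one. Hence $Q$ is a polynomial of degree exactly $k$. The positive numbers $x_i$, $i\ge1$, thus take at most $k-1$ values. Their sum is finite, so there are finitely many of them.
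\end{proof}

\section{Graphs without perfect stability}
\label{sec:counterexample}

Here we prove Theorem~\ref{thm:main}. The first lemma explains why critical maximizers are harmful; it implies Theorem~\ref{thm:criterion}(b).

\begin{lemma}
\label{lm:unstable}
Suppose that a non-trivial complete multipartite graph $F$ of order $k$ has a critical maximizer $x$ with $x_0>0$. For every sufficiently small $\delta>0$ and all sufficiently large $n$, some graph $G$ of order $n$ satisfies $\ed(G)\ge x_0\delta n^2/10$ and $I(F,n)-I(F,G)=O(\delta^2n^k)$, where the implied constant depends only on $k$.
\end{lemma}

\begin{proof}
Let $H$ be a complete multipartite graph of order $n$ with a part of size $\lfloor x_in\rfloor$ for each independent class of $x$, and with the set $V_0$ of the remaining vertices split into singletons. Then $I(F,H)=I(F,n)-o(n^k)$. Put $b=\lfloor\delta n\rfloor$. Let $J$ be the edge set of $\lfloor x_0/(3\delta)\rfloor$ vertex-disjoint copies of $K_{b,b}$ inside $V_0$, and let $G=H-J$.

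The vertex set of each copy contains $b^2(b-1)$ bad triples of $G$, and each pair lies in fewer than $2b$ of them. So at least $b(b-1)/2$ pairs must be changed within each copy, which gives the bound on $\ed(G)$.

For each $e\in J$, the second identity in~\eqref{eq:critical} gives
\[I(F,H-e)-I(F,H)=\bigl(d(F^{(2)},x)-d(F^{(1,1)},x)+o(1)\bigr)\tbinom n{k-2}=o(n^{k-2}).\]
Every vertex is in at most $\delta n$ pairs of $J$, so only $O(\delta^2n^k)$ sets of size $k$ contain two or more such pairs. Therefore
\[I(F,G)-I(F,H)=\sum_{e\in J}\bigl(I(F,H-e)-I(F,H)\bigr)+O(\delta^2n^k),\]
and the sum is $o(n^k)$.
\end{proof}

We now define the counterexamples. For a large integer $t$, put
\[a=2t+1,\qquad s=a^2,\qquad \eta=t^{-2/3},\qquad m=\left\lfloor\frac{e^{a-\eta}}{a+1}\right\rfloor.\]
Let $F_t$ be the complete multipartite graph with
\begin{itemize}
\item $s$ singletons and $t$ parts of size two,
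\item $q_0=m-t(a-1)$ parts of size $a$, and $q_1=t(a-2)$ parts of size $a+1$.
\end{itemize}
There are $m$ parts other than singletons, and their average size is exactly $a$. So the order of $F_t$ is $k=ma+s$. The choice of $m$ will force a maximizer to have exactly $m$ independent classes, and the tie will come from the identity
\begin{equation}
\frac{2t(1+a)}{a^2}=\frac{s-1}s.\label{eq:tie}
\end{equation}
Let $x^*$ be the sequence with $x^*_0=s$, $x^*_1=\cdots=x^*_m=a$ and all other entries zero. By Lemma~\ref{lm:unstable}, applied with $10\delta/x_0$ in place of $\delta$, the following statement implies Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:counterexample}
If $t$ is sufficiently large, then $x^*/k$ is the unique maximizer for $F_t$, and it is critical.
\end{theorem}

\begin{proof}
Write $F=F_t$. All asymptotic notation refers to $t\to\infty$, with absolute implied constants. Put
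\[W(w)=p(w,a)^{q_0}\,p(w,a+1)^{q_1}\,p(w,2)^t.\]
This is a constant multiple of $e^{-mw}w^{ma}$, so $W(w)\le W(a)$ for all $w\ge0$. In a copy of $F$ sampled from $x^*$, every independent class holds a part of size at least two. Hence
\begin{equation}
\Phi(x^*)=\frac{m!}{q_0!\,q_1!\,t!}\,W(a)\,p(s,s).\label{eq:star}
\end{equation}

Let $x$ maximize $\Phi$. We show in three claims that $x=x^*$. Under $\PP^*$, each $X_i$ with $i\ge1$ takes values in $\{0,1,2,a,a+1\}$. Call an independent class \emph{small} if $x_i\le3$, and \emph{large} otherwise.

\begin{claim}
\label{cl:large}
Every large class satisfies $\PP^*(X_i\le2)=O(a^2e^{-a})$, and all large classes have the same size.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:large}]
Consider a large class and let $\beta=\PP^*(X_i\ge a)$. Lemma~\ref{lm:resize} gives $\beta a\le x_i\le2+\beta(a-1)$. As $x_i>3$, we get $x_i<3\beta(a-1)$, and so
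\[\beta(1-\beta)(a-2)^2\le\Var^*X_i\le x_i<3\beta(a-1).\]
Thus $1-\beta\le4/a$ and $a-4\le x_i\le a+1$. The last bound of Lemma~\ref{lm:resize} for $b=0,1,2$ now gives the first statement.

Suppose that two large classes have sizes $x_i>x_j$, and write $x_i/x_j=e^{2\theta}$. Condition further on all the other variables and on the unordered pair $\{X_i,X_j\}$, and let $\ell=|X_i-X_j|$. The probabilities of the two orders of the pair are in the ratio $e^{2\ell\theta}$. So the conditional expectation of $X_i-X_j$ is
\[\ell\tanh(\ell\theta)\le\ell^2\tanh\theta=\ell^2\,\frac{x_i-x_j}{x_i+x_j}.\]
Since $\EE^*(X_i-X_j)=x_i-x_j$, it follows that
\[x_i+x_j\le\EE^*(X_i-X_j)^2\le1+O(a^4e^{-a}),\]
which is impossible.
\end{proof}

Let $m+g$ be the number of large classes, where $g$ may be negative, and let $w$ be their common size. Let $y_1,y_2,\ldots$ be the sizes of the small classes, and put $R=x_0+\sum_iy_i$. Let $B$ be the number of small classes that receive at least $a$ points. By Lemma~\ref{lm:resize} and the bounds $y_i\le3$ and $\sum_iy_i\le k\le2e^a$,
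\begin{equation}
\EE^*B\le2\sum_i\left(\frac{ey_i}a\right)^a\le e^{-3a}\sum_iy_i^4=O(e^{-2a}).\label{eq:B}
\end{equation}

In a copy of $F$, exactly $m-t-B$ large classes receive at least $a$ points, so $g+t+B$ large classes receive at most two. By Claim~\ref{cl:large},
\[0\le g+t+\EE^*B=O\bigl((m+g)a^2e^{-a}\bigr),\]
and $m\le e^a/a$ gives $g=O(t)$. The number of points outside the large classes lies between $s-(g+t+B)$ and $s+2t+(a+1)B$. Its expectation is $R$ by Lemma~\ref{lm:resize}. Using also $(m+g)w+R=ma+s$, we obtain
\begin{equation}
g=O(t),\qquad R=s+O(t),\qquad w=a+O(a^3e^{-a}).\label{eq:rough}
\end{equation}

\begin{claim}
\label{cl:number}
We have $g=0$ and $\sum_iy_i^2=o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:number}]
Put $\sigma_i=y_i^2/(2+2y_i)$ and $\sigma=\sum_i\sigma_i$. The inequality $\log z\le(z-1/z)/2$ for $z\ge1$ gives $(1+y_i)e^{-y_i}\le e^{-\sigma_i}$. So the unconditioned probability that exactly $j$ small classes receive two points, and the other small classes at most one, is
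\begin{equation}
\prod_i(1+y_i)e^{-y_i}\cdot\sum_{|S|=j}\,\prod_{i\in S}\sigma_i\le p(\sigma,j).\label{eq:small}
\end{equation}
If this event occurs and the random graph is $F$, then $q_0$, $q_1$ and $t-j$ large classes receive $a$, $a+1$ and two points, respectively. The remaining $g+j$ large classes receive at most one point.

Condition on any such choice of the independent classes with at least two points and on their numbers of points. Let $\gamma$ be the maximum, over all these choices, of the probability that there are exactly $s$ singletons. Then
\begin{equation}
\Phi(x)\,\PP^*(B=0)\le\gamma\sum_j\frac{(m+g)!\;W(w)}{q_0!\,q_1!\,(t-j)!\,(g+j)!}\cdot\frac{\bigl((1+w)e^{-w}\bigr)^{g+j}}{p(w,2)^j}\,p(\sigma,j),\label{eq:count}
\end{equation}
where $j$ ranges from $\max\{0,-g\}$ to $t$. By~\eqref{eq:rough}, the definition of $m$ and~\eqref{eq:tie},
\begin{align*}
\frac{(m+g)!}{m!}\bigl((1+w)e^{-w}\bigr)^g&=(1+O(1/t))\,e^{-\eta g},\\
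\left(\frac{(1+w)e^{-w}}{p(w,2)}\right)^j=\left(\frac{2(1+w)}{w^2}\right)^j&\le(1+O(1/t))\,t^{-j}.
\end{align*}
Divide~\eqref{eq:count} by~\eqref{eq:star}, and use~\eqref{eq:B} and $\Phi(x)\ge\Phi(x^*)$. This gives
\begin{equation}
1\le(1+O(1/t))\,\frac{\gamma}{p(s,s)}\sum_j\frac{c_j\,p(\sigma,j)}{(g+j)!},\qquad\text{where }c_j=\frac{e^{-\eta g}\,t!}{(t-j)!\,t^j}.\label{eq:ratio}
\end{equation}
Since $-g\le j$ and $t\eta^2=o(1)$, we have uniformly in $j$ that
\[c_j\le\exp\left(\eta j-\frac{j(j-1)}{2t}\right)\le\exp\left(\frac t2\Bigl(\eta+\frac1{2t}\Bigr)^2\right)=1+o(1).\]
As $\gamma\le1$ and $p(s,s)=\Theta(1/t)$, the inequality~\eqref{eq:ratio} yields $\sum_{j\le t}p(\sigma,j)=\Omega(1/t)$. This sum is exponentially small in $t$ when $\sigma>2t$, so $\sigma\le2t$.

We can now bound $\gamma$ precisely. Under the conditioning above, the number of singletons is the sum of $X_0$ and independent Bernoulli variables. These include one with mean $y_i/(1+y_i)$ for all but at most $t$ small classes. Since $y_i-y_i/(1+y_i)^2\le4\sigma_i$, the variance $v$ of the sum is at least $R-4\sigma-t=s-O(t)$. The characteristic function of a Bernoulli or Poisson variable with variance $v'$ has modulus at most $e^{-v'(1-\cos\theta)}$ at $\theta$. By Fourier inversion and Laplace's method, the sum takes any given value with probability at most
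\[\frac1{2\pi}\int_{-\pi}^{\pi}e^{-v(1-\cos\theta)}\,d\theta=\frac{1+O(1/v)}{\sqrt{2\pi v}}.\]
Stirling's formula now gives $\gamma\le(1+O(1/t))\,p(s,s)$. So~\eqref{eq:ratio} implies
\begin{equation}
\sum_j\frac{c_j\,p(\sigma,j)}{(g+j)!}\ge1-O(1/t).\label{eq:final}
\end{equation}

If $g\ge1$, the left side of~\eqref{eq:final} is at most $e^{-\eta}$, which is too small. Suppose that $g\le-1$. Then $j\ge1$ in every term, so $p(\sigma,j)\le1/e$, and $(g+j)!\ge2$ for all but at most two values of $j$. The left side is thus at most $(1+o(1))(1/2+1/e)$, which is again too small. Hence $g=0$. Now $c_j\le1$, and the left side is at most $1-\frac12\sum_{j\ge2}p(\sigma,j)$. This forces $\sigma=o(1)$, and $\sum_iy_i^2\le8\sigma$.
\end{proof}

It remains to exclude small classes altogether. Because of the tie, this requires a second order estimate.

\begin{claim}
\label{cl:exact}
There are no small classes, and $R=s$.
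\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:exact}]
Put $D=R-s$, $\tau=\frac12\sum_iy_i^2$ and $\zeta=\sum_iy_i^3$. We have $D=O(t)$ and $w=a-D/m$, and both $\tau$ and $\max_iy_i$ are $o(1)$. Let $x'$ be obtained from $x$ by dissolving all small classes into the clique class, so $x'_0=R$. As in~\eqref{eq:star},
\begin{equation}
\frac{\Phi(x')}{\Phi(x^*)}=\frac{W(w)\,p(R,s)}{W(a)\,p(s,s)}\le e^{-D}\left(1+\frac Ds\right)^s\le\exp\left(-\frac{D^2}{3s}\right).\label{eq:dissolve}
\end{equation}

Consider $n$ independent points, each falling in the $i$-th small class with probability $y_i/R$ and in the clique class with probability $x_0/R$. Let $\pi_n(S)$ be the probability that they avoid a set $S$ of small classes and that no small class receives two or more of them. Classify the copies of $F$ with $B=0$ by the set $S$ of small classes with two points and by the number $\ell$ of large classes with one point. Exactly $|S|$ large classes have at most one point, so
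\[\frac{\Phi(x)\,\PP^*(B=0)}{\Phi(x')}=\sum_{j=0}^t\Pi_j,\]
where
\[\Pi_j=\binom tj\left(\frac2{w^2}\right)^j\sum_{|S|=j}\Bigl(\prod_{i\in S}\frac{y_i^2}2\Bigr)\sum_{\ell=0}^j\binom j\ell\frac{s!\;w^\ell}{(s-\ell)!\,R^\ell}\,\pi_{s-\ell}(S).\]
Define
\[\rho=\frac{2t(1+ws/R)}{w^2}\qquad\text{and}\qquad\rho'=\frac{s(s-1)}{R^2}.\]
By~\eqref{eq:tie}, both numbers equal $1-1/s+O(|D|/s)$. In particular, they are $1+o(1)$ and $\rho-\rho'=O(|D|/s)$.

We first estimate $\Pi_0=\pi_s(\emptyset)$. For an integer $b\ge0$, the indicator of $b\ge2$ is at least $\binom b2-2\binom b3$. So the $i$-th small class receives at least two of the $s$ points with probability at least $\rho'y_i^2/2-(1/3+o(1))y_i^3$. Two given small classes $i$ and $i'$ both do so with probability at most $(\rho'y_i^2/2)(\rho'y_{i'}^2/2)$. The Bonferroni inequality gives
\[\Pi_0\le1-\rho'\tau+(1/3+o(1))\zeta+(1/2+o(1))\tau^2.\]

Next take $s-1$ points. The $i$-th small class is hit with probability $(1+o(1))y_i$, and another small class $i'$ is hit at least twice with probability $(1+o(1))y_{i'}^2/2$. The pairwise intersections of these events have total probability $O(y_i\tau+\tau^2)$. Hence
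\[\pi_s(\{i\})\le\pi_{s-1}(\{i\})\le1-(1-o(1))(y_i+\tau)\]
uniformly in $i$, and
\[\Pi_1\le\rho\sum_i\frac{y_i^2}2\,\pi_{s-1}(\{i\})\le\rho\tau-(1-o(1))(\zeta/2+\tau^2).\]
Finally, $\Pi_j\le(\rho\tau)^j/(j!)^2$ for all $j$, so $\sum_{j\ge2}\Pi_j\le(1/4+o(1))\tau^2$. Altogether,
\[\sum_j\Pi_j\le1+O(|D|\tau/s)-(1/6-o(1))\zeta-(1/4-o(1))\tau^2.\]
By~\eqref{eq:B}, we also have $\PP^*(B>0)\le4e^{-3a}\tau^2$. Combining these bounds with~\eqref{eq:dissolve}, we get
\[0\le\log\frac{\Phi(x)}{\Phi(x^*)}\le-\frac{D^2}{3s}+O\left(\frac{|D|\tau}s\right)-\frac{\tau^2}5.\]
Since $|D|\tau/s\le s^{-1/2}(D^2/s+\tau^2)$, this is possible for large $t$ only if $D=\tau=0$.
\end{proof}

The three claims show that $x=x^*$. It remains to check~\eqref{eq:critical}, for which we use $p(s,s-1)=p(s,s)$. Deleting singletons from $F$ changes only the last factor of~\eqref{eq:star}, so
\[\Phi_{F^{(1)}}(x^*)=\Phi(x^*)\qquad\text{and}\qquad\Phi_{F^{(1,1)}}(x^*)=\frac{s-1}s\,\Phi(x^*).\]
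Deleting a part of size two multiplies the multinomial coefficient in~\eqref{eq:star} by $t$ and frees one independent class, which then receives at most one point. Hence
\[\Phi_{F^{(2)}}(x^*)=t\cdot\frac{p(a,0)+p(a,1)}{p(a,2)}\,\Phi(x^*)=\frac{2t(1+a)}{a^2}\,\Phi(x^*).\]
Now~\eqref{eq:critical} follows from~\eqref{eq:poisson}, \eqref{eq:tie} and $p(k,k-1)=p(k,k)$.
\end{proof}

\section{Linear and quadratic stability}
\label{sec:stable}

In this section we prove Theorem~\ref{thm:criterion}(a) and Theorems~\ref{thm:quadratic} and~\ref{thm:explicit}. If $F$ is complete, then every non-edge of $G$ lies in $\binom{n-2}{k-2}$ sets that do not induce $F$, and each such set has at most $\binom k2$ non-edges. This gives perfect stability, and the edgeless case is symmetric. As $T(G)\le n\ed(G)$, the first inequality of Theorem~\ref{thm:quadratic} also holds in these two cases. From now on, $F$ is non-trivial and $\lambda=\ind(F)$.

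The first three lemmas concern a fixed maximizer $x$. By Lemma~\ref{lm:finite}, it has finitely many independent classes $\Omega_1,\ldots,\Omega_m$. A \emph{type} is a measurable set $Y\subseteq\Omega$, considered up to null sets. A new vertex of type $Y$ is adjacent exactly to the points outside $Y$. The points of $\Omega_i$ have type $Y_i$, where $Y_0=\emptyset$ and $Y_i=\Omega_i$ for $i\ge1$.

Let $f(Y)$ be the probability that a new vertex of type $Y$ and $k-1$ random points induce $F$. Let $A(Y,Z)$ be the probability that two adjacent new vertices of types $Y$ and $Z$ and $k-2$ random points induce $F$. Define $N(Y,Z)$ in the same way for non-adjacent new vertices. We write $A_{ij}=A(Y_i,Y_j)$ and $N_{ij}=N(Y_i,Y_j)$, and call an index $i\in\{0,\ldots,m\}$ \emph{active} if $f(Y_i)=\lambda$. In this notation, $x$ is critical if and only if $0$ is active and $A_{00}=N_{00}$.

\begin{lemma}
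\label{lm:variation}
Every type $Y$ satisfies $f(Y)\le\lambda$, and every $i$ with $x_i>0$ is active. Put $M_0=A_{00}$ and $M_i=N_{ii}$ for $i\ge1$. If $f(Y)=\lambda$, then
\begin{align}
N(Y,Y)+M_i&\le2N(Y,Y_i)&&\text{if $\Omega_i\cap Y$ has positive measure,}\label{eq:secondN}\\
N(Y,Y)+M_i&\le2A(Y,Y_i)&&\text{if $\Omega_i\setminus Y$ has positive measure.}\label{eq:secondA}
\end{align}
\end{lemma}

\begin{proof}
Split each class $\Omega_j$ into the cells $\Omega_j\cap Y$ and $\Omega_j\setminus Y$. Add a new cell of measure zero, consisting of pairwise non-adjacent vertices of type $Y$. The density of $F$ is a polynomial in the measures of the cells. It is at most $\lambda$ whenever these are non-negative with sum one, because it is then a limit of densities in finite graphs.

Give the new cell measure $\varepsilon$ and scale the others by $1-\varepsilon$. The density becomes $\lambda+k\varepsilon(f(Y)-\lambda)+O(\varepsilon^2)$, so $f(Y)\le\lambda$. Since $\sum_ix_if(Y_i)=\lambda$, every $i$ with $x_i>0$ is active.

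Now let $f(Y)=\lambda$, and instead move measure $\varepsilon$ from $\Omega_i\cap Y$ to the new cell. The linear term $k\varepsilon(f(Y)-f(Y_i))$ vanishes, and the density becomes
\[\lambda+\tbinom k2\varepsilon^2\bigl(N(Y,Y)+M_i-2N(Y,Y_i)\bigr)+O(\varepsilon^3).\]
This proves~\eqref{eq:secondN}. Moving measure from $\Omega_i\setminus Y$ proves~\eqref{eq:secondA}.
\end{proof}

A \emph{placement} of a complete multipartite graph $K$ assigns its parts to classes of positive measure, so that each independent class gets at most one part and the clique class gets only singletons. A placement exists if and only if $d(K,x)>0$. Permuting the independent classes shows that $F$ has a placement with a largest part in any prescribed independent class. In particular, $N_{ii}>0$ for $i\ge1$.

\begin{lemma}
\label{lm:two}
If $0$ is active, then $F$ has at least two singletons and $A_{00}>0$.
\end{lemma}

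\begin{proof}
Since $f(\emptyset)>0$, the graph $F$ has a singleton. Suppose that it has only one. If $x_0>0$, turn $\Omega_0$ into an independent class. No copy of $F$ is lost, and copies with a largest part in $\Omega_0$ are gained. So $x_0=0$, and $m$ is at least the number of parts of $F$.

We compare $f(\emptyset)$ with $f(Y_m)$. Describe a sample of $k-1$ points by its numbers $(n_1,\ldots,n_m)$ of points in the classes. Vectors with $n_m=0$ contribute equally to both quantities. Consider a vector with $n_m>0$ that contributes to $f(\emptyset)$; such vectors exist. None of its entries equals one, and some entry $n_\ell$ is zero. Decrease $n_m$ by one and set $n_\ell=1$. The resulting vector has a positive last entry and contributes to $f(Y_m)$. Its probability is larger by the factor $n_mx_\ell/x_m\ge2$. It also determines the original vector, as $\ell$ is the only index below $m$ with entry one. Hence $f(\emptyset)<f(Y_m)=\lambda$, a contradiction.

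So $F^{(1,1)}$ is an induced subgraph of $F$, and $A_{00}=d(F^{(1,1)},x)>0$.
\end{proof}

The next lemma shows that every maximizer is strict, except possibly in its behavior towards vertices of type $\emptyset$.

\begin{lemma}
\label{lm:strict}
The following statements hold.
\begin{enumerate}[(i)]
\item $N_{ii}>A_{ii}$ for every $i\ge1$.
\item $A_{ij}>N_{ij}$ for all distinct active $i$ and $j$.
\item If $f(Y)=\lambda$, then $Y=Y_i$ for an active $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\ge1$, and let $\varphi(y)$ be the value of $f(Y)$ for $Y\subseteq\Omega_i$ of measure $y$. A copy of $F$ containing the new vertex cannot meet both $Y$ and $\Omega_i\setminus Y$, as this would create a bad triple. So $\varphi(y)=P(y)+Q(x_i-y)$ for polynomials $P$ and $Q$ with non-negative coefficients, and $\varphi$ is convex on $[0,x_i]$. If $F$ has no singleton, then $\varphi(0)=0$. If it has one, then the new vertex can be a singleton while a largest part lies in $\Omega_i\setminus Y$, so $Q$ has degree at least two. In both cases $\varphi$ is not constant. Since $\varphi(0)\le\lambda=\varphi(x_i)$, we get
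\begin{equation}
\varphi(y)<\lambda\quad\text{for }0<y<x_i,\label{eq:interior}
\end{equation}
and $\varphi'(x_i)>0$. As $\varphi'(x_i)=(k-1)(N_{ii}-A_{ii})$, this proves~(i).

Non-adjacent vertices of $F$ are twins. So $N(Y,Z)$ is the probability that the event defining $N(Y,Y)$ occurs and no random point lies in $Y\triangle Z$. In particular,
\begin{equation}
N(Y,Z)\le\min\{N(Y,Y),N(Z,Z)\}.\label{eq:min}
\end{equation}
We need two strict versions of this bound.
\begin{itemize}
\item[(S1)] If $i\ge1$ and $Y\setminus\Omega_i$ has positive measure, then $N(Y_i,Y)<N_{ii}$.
\item[(S2)] If $0$ is active, $N_{00}>0$ and $Y$ has positive measure, then $N(\emptyset,Y)<N_{00}$.
\end{itemize}
For (S1), choose $j\ne i$ such that $Y\cap\Omega_j$ has positive measure. It suffices to find a placement of $F$ that has a largest part in $\Omega_i$ and uses $\Omega_j$. Start with any placement with a largest part in $\Omega_i$. If $\Omega_j$ is unused, move another part there; for $j=0$ we move a singleton, which exists by Lemmas~\ref{lm:variation} and~\ref{lm:two}. For (S2), the graph $F^{(2)}$ has a placement, and it has a singleton by Lemma~\ref{lm:two}. Moving this singleton if necessary, we can use any prescribed class of positive measure.

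To prove~(ii), assume by symmetry that $i\ge1$. By~\eqref{eq:secondA} with $Y=Y_j$, we have $2A_{ij}\ge N_{ii}+N_{jj}$. By~\eqref{eq:min}, it is enough to show that $N_{ij}<\max\{N_{ii},N_{jj}\}$. This follows from (S1) if $j\ge1$, and from (S2) if $j=0$ and $N_{00}>0$. In the remaining case, $N_{i0}=0<N_{ii}$.

To prove~(iii), let $f(Y)=\lambda$ and assume that $Y$ has positive measure. Suppose first that $Y\cap\Omega_i$ has positive measure for some $i\ge1$. Then~\eqref{eq:secondN} and~\eqref{eq:min} give $N(Y_i,Y)=N_{ii}$. Hence $Y\subseteq\Omega_i$ by (S1), and $Y=\Omega_i$ by~\eqref{eq:interior}.

Otherwise $Y\subseteq\Omega_0$, so $x_0>0$ and $0$ is active. Lemma~\ref{lm:two}, \eqref{eq:secondN} and~\eqref{eq:min} give $0<A_{00}\le N(\emptyset,Y)\le N_{00}$. By (S2), we get $A_{00}<N_{00}$. But then a set $Z\subseteq\Omega_0$ of small measure $\varepsilon$ satisfies
\[f(Z)=\lambda+(k-1)\varepsilon(N_{00}-A_{00})+O(\varepsilon^2)>\lambda,\]
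contrary to Lemma~\ref{lm:variation}.
\end{proof}

We now transfer these properties to finite graphs.

\begin{lemma}
\label{lm:structure}
Let $G_n$ be graphs of order $n$, for infinitely many $n$, with $0<\ed(G_n)=o(n^2)$. Suppose that there are $\varepsilon_n\to0$ such that
\begin{equation}
I(F,G')\le I(F,G_n)+\varepsilon_nn^{k-2}\,|E(G')\triangle E(G_n)|\label{eq:local}
\end{equation}
for every graph $G'$ on the vertex set of $G_n$. Then there is a critical maximizer $x$ such that, along a subsequence, the density of each graph $K$ in $G_n$ tends to $d(K,x)$, and all vertices contained in bad triples of $G_n$ have uniformly $o(n)$ non-neighbors.
\end{lemma}

\begin{proof}
Pass to a subsequence along which complete multipartite graphs closest to $G_n$ converge to a profile $x$. The densities in $G_n$ then converge to those in $x$. Taking an extremal graph for $G'$ in~\eqref{eq:local} shows that $x$ is a maximizer. Let $m$ be its number of independent classes. Given a partition $V_0,\ldots,V_m$ of the vertices, call a pair \emph{wrong} if it is an edge inside some $V_i$ with $i\ge1$, or a non-edge that is not inside any such $V_i$. There is a partition with $|V_i|=(x_i+o(1))n$ and $o(n^2)$ wrong pairs.

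For a vertex $v$, let $Z_v$ be a type that contains the same fraction of each $\Omega_i$ as the non-neighbors of $v$ do of $V_i$. Uniformly in $v$, the number of copies of $F$ containing $v$ is $(f(Z_v)+o(1))\binom n{k-1}$. If we make $v$ adjacent exactly to the vertices outside $V_1$, this number becomes $(\lambda+o(1))\binom n{k-1}$. Fewer than $n$ pairs are changed, so~\eqref{eq:local} gives $f(Z_v)\ge\lambda-o(1)$.

The value $f(Y)$ is a continuous function of the measures of the sets $Y\cap\Omega_i$. By compactness and Lemma~\ref{lm:strict}(iii), every $v$ has an active index $i(v)$ such that $Z_v\triangle Y_{i(v)}$ has measure $o(1)$, uniformly in $v$. All but $o(n)$ vertices are in $o(n)$ wrong pairs, and these vertices satisfy $v\in V_{i(v)}$. Move each of the other vertices $v$ to $V_{i(v)}$. Now every vertex is in $o(n)$ wrong pairs, and $V_0$ is empty unless $0$ is active.

Consider distinct vertices $u\in V_i$ and $v\in V_j$. The number of copies of $F$ containing both is $(A_{ij}+o(1))\binom n{k-2}$ if $uv$ is made an edge, and $(N_{ij}+o(1))\binom n{k-2}$ if it is made a non-edge. By~\eqref{eq:local}, for large $n$ the pair is an edge if $A_{ij}>N_{ij}$ and a non-edge if $A_{ij}<N_{ij}$. Lemma~\ref{lm:strict} shows that all wrong pairs lie in $V_0$. Hence all bad triples lie in $V_0$, whose vertices have $o(n)$ non-neighbors.

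Since $G_n$ has a bad triple, $V_0$ is neither a clique nor an independent set. So $0$ is active and $A_{00}=N_{00}$, that is, $x$ is critical.
\end{proof}

We obtain graphs satisfying~\eqref{eq:local} by adding to $I(F,G)$ a small reward for being far from complete multipartite.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Part~(b) follows from Lemma~\ref{lm:unstable}. For part~(a), it suffices to find $\varepsilon\in(0,1)$ such that
\begin{equation}
I(F,G)+\varepsilon n^{k-2}\min\{\ed(G),\varepsilon n^2\}\le I(F,n)\label{eq:pen1}
\end{equation}
for all graphs $G$ of order $n\ge1/\varepsilon$, because the minimum is at least $\varepsilon\ed(G)$.

If there is no such $\varepsilon$, then~\eqref{eq:pen1} fails for infinitely many $n$ with $\varepsilon=\varepsilon_n\to0$. Let $G_n$ maximize its left side among graphs of order $n$. Then $\ed(G_n)>0$. We may assume that $\ed(G_n)\le\varepsilon_nn^2+n$. Indeed, otherwise we perform the steps of Lemma~\ref{lm:sym} until this first holds. Each step changes fewer than $n$ pairs, so the minimum in~\eqref{eq:pen1} still equals $\varepsilon_nn^2$, and the new graph also maximizes the left side.

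Changing one pair changes $\ed$ by at most one, so $G_n$ satisfies~\eqref{eq:local}. Lemma~\ref{lm:structure} now yields a critical maximizer, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Suppose that a critical maximizer exists. By Lemma~\ref{lm:two}, $F$ has at least two singletons and $N_{00}=A_{00}>0$. The latter means that $F$ has a part of size two. So the hypothesis excludes critical maximizers, and Theorem~\ref{thm:criterion}(a) applies.
\end{proof}

The second inequality of Theorem~\ref{thm:quadratic} does not involve $F$. We prove it by the pivoting method from correlation clustering~\cite{AilCN08}.

\begin{lemma}
\label{lm:pivot}
Every graph $G$ of order $n$ satisfies $\ed(G)^2\le12\,n\,T(G)$.
\end{lemma}

\begin{proof}
Assume that $T(G)>0$ and put $\theta=\sqrt{3T(G)/n}$. We repeatedly choose a set of remaining vertices, change pairs so that it is independent and completely joined to the other remaining vertices, and remove it. All notions below refer to the remaining graph.

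If some vertex has fewer than $\theta$ non-neighbors, we choose it alone, at a cost of at most $\theta$ changes. Otherwise, let $v$ be a vertex in the least number $b$ of bad triples, and choose $v$ together with its non-neighbors. A pair has to be changed exactly when it forms a bad triple with $v$, so the cost is $b$. The chosen set meets at least $\theta b/3$ bad triples, all of which disappear. The total cost is thus at most $\theta n+3T(G)/\theta=\sqrt{12nT(G)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
For $\varepsilon\in(0,1)$, let $h(z)=\varepsilon z-z^2/2$ if $0\le z\le\varepsilon$, and $h(z)=\varepsilon^2/2$ if $z\ge\varepsilon$. The derivative $h'$ is $1$-Lipschitz with values in $[0,\varepsilon]$, and $h(z)\ge\varepsilon^2z/2$ on $[0,1]$. By Lemma~\ref{lm:pivot}, it suffices to find $\varepsilon$ such that
\begin{equation}
I(F,G)+n^kh\bigl(T(G)/n^3\bigr)\le I(F,n)\label{eq:pen2}
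\end{equation}
for all graphs $G$ of order $n\ge1/\varepsilon$.

Suppose that~\eqref{eq:pen2} fails for infinitely many $n$ with $\varepsilon=\varepsilon_n\to0$, and let $G=G_n$ maximize its left side. Then $T(G)>0$. A step of Lemma~\ref{lm:sym} changes $T$ by less than $n^2$, so we may assume as before that $T(G)\le\varepsilon_nn^3+n^2$. Lemma~\ref{lm:pivot} then gives $\ed(G)=o(n^2)$. Changing one pair changes $T$ by at most $n$, so~\eqref{eq:local} holds. Pass to the subsequence and the critical maximizer $x$ given by Lemma~\ref{lm:structure}. As in the proof of Theorem~\ref{thm:explicit}, $F$ has a singleton and a part of size two. Let $K$ be obtained by deleting both. Then $d(K,x)>0$.

Let $u$ and $v$ be non-adjacent vertices of a bad triple of $G$, and let $\Delta$ be the set of vertices adjacent to exactly one of them. The vertices of $\Delta$ are precisely those that form a bad triple with $u$ and $v$. So every vertex of $\Delta\cup\{u,v\}$ has $o(n)$ non-neighbors, and $1\le|\Delta|=o(n)$.

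For each $w\in\Delta$, the common neighborhood of $u$, $v$ and $w$ contains $(d(K,x)+o(1))\binom n{k-3}$ induced copies of $K$. Together with $u$, $v$ and $w$, each of them induces $F$ in $G^u$ or $G^v$ but not in $G$. Each resulting set meets $\Delta$ only in $w$, so these sets are distinct. By~\eqref{eq:sym},
\begin{equation}
I(F,G^u)+I(F,G^v)-2I(F,G)\ge(d(K,x)-o(1))\,|\Delta|\tbinom n{k-3}.\label{eq:gain}
\end{equation}

No bad triple of $G^u$ or $G^v$ contains both $u$ and $v$. Hence
\[T(G^u)+T(G^v)-2T(G)=-2|\Delta|.\]
Moreover, each of $T(G^u)$ and $T(G^v)$ differs from $T(G)$ by at most $n|\Delta|$. The properties of $h'$ now give
\[n^k\left(h\Bigl(\frac{T(G^u)}{n^3}\Bigr)+h\Bigl(\frac{T(G^v)}{n^3}\Bigr)-2h\Bigl(\frac{T(G)}{n^3}\Bigr)\right)\ge-\left(2\varepsilon_n+\frac{|\Delta|}n\right)|\Delta|\,n^{k-3}.\]
For large $n$, this loss is smaller than the gain in~\eqref{eq:gain}. So the left side of~\eqref{eq:pen2} is larger for $G^u$ or $G^v$ than for $G$, a contradiction.
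\end{proof}

\section{Conclusion}
\label{sec:concl}

Three questions about critical maximizers remain open. Theorem~\ref{thm:criterion} decides perfect stability unless critical maximizers exist and all of them have $x_0=0$. We do not know whether this case occurs.

\begin{problem}
Does some non-trivial complete multipartite graph have a critical maximizer with $x_0=0$?
\end{problem}

The graphs $F_t$ are very large. The identity~\eqref{eq:tie} also holds for $t=1$, $a=3$ and $s=9$, which suggests the $15$-vertex graph with parts of sizes four and two and nine singletons. For this graph, the calculation at the end of Section~\ref{sec:counterexample} shows that the profile with $x_0=3/5$ and $x_1=x_2=1/5$ is critical provided that it is a maximizer. We have not proved that it is one.

\begin{problem}
What is the smallest order of a counterexample to Conjecture~\ref{conj}?
\end{problem}

Finally, criticality requires an exact equality, so it is natural to expect it to be rare.

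\begin{problem}
Does the proportion of unlabeled complete multipartite graphs of order $k$ with a perfectly stable inducibility problem tend to one as $k\to\infty$?
\end{problem}

\end{document}
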